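# Noncoherent multipath fading at high SNR: an exact boundedness criterion and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Lapidoth gave a sufficient condition and a different necessary condition for the capacity of a noncoherent multipath fading channel to be bounded in the SNR. We close this gap for a class of delay profiles $(\alpha_\ell)$ containing every eventually nonincreasing profile with $\alpha_\ell=O(\ell^{-1-\varepsilon})$. In this class, capacity is bounded if and only if $\liminf\alpha_\ell^{1/\ell}>0$, and we determine its growth when it is unbounded. For every channel with finitely many paths, at least two, we prove that capacity is $\log\log\mathrm{SNR}-\log\log\log\mathrm{SNR}+c+o(1)$, and we identify $c$.

## 1. Model and previous results

We use the model of [1]:
$$Y_k=\sum_{\ell=0}^{k-1}H_k^{(\ell)}X_{k-\ell}+Z_k,\qquad k\ge1 .$$
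The noise is IID circularly symmetric complex Gaussian. Each gain process $H^{(\ell)}$ is stationary and zero-mean, with variance $\alpha_\ell$ and differential entropy rate $h_\ell$. The gain processes, the noise and the input are mutually independent. The gains need not be Gaussian. We assume $\alpha_0>0$, $\sup_\ell\alpha_\ell<\infty$, and
$$\eta:=\inf_{\ell\in\mathcal L}(h_\ell-\log\alpha_\ell)>-\infty,\qquad \mathcal L:=\{\ell:\alpha_\ell>0\}.$$
The last condition is implied by the assumption $\inf_{\mathcal L}h_\ell>-\infty$ of [1].

We normalize $\alpha_0$ and the noise variance to $1$, which only multiplies the SNR by a constant. As in [1], the capacity at SNR $P$ is
$$C(P)=\liminf_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),\qquad\text{subject to }\frac1n\sum_{k=1}^n\mathbb E|X_k|^2\le P.$$
Logarithms are natural. We write
$$A=\log P,\qquad a_\ell=\log(1/\alpha_\ell)\in(-\infty,\infty],\qquad \alpha=\sum_\ell\alpha_\ell .$$

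For a single ergodic path, Lapidoth and Moser [2, Thm. 4.41] proved $C(P)=\log\log P+\chi_0+o(1)$, where
$$\chi_\ell:=\log\pi+\mathbb E\log|H_1^{(\ell)}|^2-h_\ell .$$
For several paths, the best results I know of are those of Koch and Lapidoth [1]:

1. If $\liminf\alpha_{\ell+1}/\alpha_\ell>0$, then $C$ is bounded. If $a_\ell/\ell\to\infty$, then $C$ is unbounded.
2. If $\alpha<\infty$, then $C(P)\le\log\log P+O(1)$.
3. For finitely many paths, $C(P)\sim\log\log P$. Optimizing their Proposition 5 gives $C(P)\ge\log\log P-\log\log\log P-O(1)$, which leaves an unbounded gap to item 2.

The gap in item 1 also arises for a related channel in [3], which comments on the difficulty of finding a condition that is both necessary and sufficient.

## 2. New results

Call a profile *regular* if there are $\ell_0\ge1$, $K\ge1$ and $\theta\in(0,1]$ such that, for all $\ell\ge\ell_0$,
$$\text{(R1)}\quad\alpha_{\ell+1}\le K\alpha_\ell,\qquad\qquad\text{(R2)}\quad\sum_{j\ge\ell}\alpha_j\le K\alpha_\ell^{\theta}.$$
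Every eventually nonincreasing profile with $\alpha_\ell=O(\ell^{-1-\varepsilon})$ is regular. Indeed, for large $\ell$ we have $\sum_{j\ge\ell}\alpha_j\le\alpha_\ell^\theta\sum_j\alpha_j^{1-\theta}$, and the last sum is finite for small $\theta$.

**Theorem 1.** For a regular profile, let
$$\Phi(P)=\log\max\Big\{e,\ \sup_{\ell\ge\ell_0}\frac{\min(a_\ell,\log P)}{\ell}\Big\}.$$
Then
$$\Phi(P)-\log\Phi(P)-O(1)\le C(P)\le\Phi(P)+O(1).\tag{1}$$
In particular:

- (a) $C$ is bounded **if and only if** $\liminf_\ell\alpha_\ell^{1/\ell}>0$.
- (b) If $C$ is unbounded, then $C(P)/\Phi(P)\to1$.
- (c) The pre-loglog $\limsup_P C(P)/\log\log P$ equals $1-1/\kappa^*$, where $\kappa^*=\limsup_\ell\frac{\log\max(a_\ell,\ell)}{\log\ell}\in[1,\infty]$.

For example, the nonincreasing profile $\alpha_\ell=\exp(-\lfloor\sqrt\ell\rfloor^2)$ satisfies neither condition of [1]. By (a), its capacity is bounded.

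The lower bound in (1) uses the signalling scheme of [1]. The upper bound comes from a new converse that holds for every profile.

**Theorem 2.** Fix an integer $q\ge1$ and a real $c\ge0$. Call $D\ge0$ a *front* if $\alpha_D>e^c\alpha_{D-q}$, where $\alpha_\ell=0$ for $\ell<0$. Put $A_*=\log(1+\alpha P)\in(0,\infty]$ and
$$\omega=\sup_{D\text{ a front}}\ \sup_{t\in\{1,2,\dots\}}\frac{\min\{A_*,\,(a_{D+qt}-a_D)^+\}}{t}.$$
Then $C(P)\le\log(1+c+\omega)+10-\eta$ for every $P>0$.

This contains the boundedness theorem of [1]. If $\liminf\alpha_{\ell+1}/\alpha_\ell>0$, there are $q$ and $\rho\in(0,1)$ with $\alpha_{\ell+q}\ge\rho\alpha_\ell$ for all $\ell$, and then $\omega\le\log(1/\rho)$.

For the next theorem, let $\mathcal M$ be a finite set of nonnegative integers with $\max\mathcal M\ge1$. Let $e_m(\mathcal M)$ count the total orders $\prec$ on $\{1,\dots,m\}$ in which $i\prec j$ whenever $j-i\in\mathcal M\setminus\{0\}$. Concatenating orders gives $e_{m+m'}\ge e_me_{m'}$. Also $e_m\le(\max\mathcal M)^m$, since each residue class modulo $\max\mathcal M$ is a chain. By Fekete's lemma,
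$$\gamma(\mathcal M):=\lim_m e_m(\mathcal M)^{1/m}\quad\text{exists, and}\quad e_m(\mathcal M)\le\gamma(\mathcal M)^m .$$

**Theorem 3.** Suppose $\mathcal L$ is finite and $L=\max\mathcal L\ge1$. Put $\gamma_0=\gamma(\mathcal L)$ and $\gamma_L=\gamma(L-\mathcal L)$. Then
$$C(P)=\log\log P-\log\log\log P+\log\frac{\gamma_0e^{\chi_0}+\gamma_Le^{\chi_L}}{L}+o(1).$$

Thus the fading number $\lim(C(P)-\log\log P)$ equals $-\infty$ as soon as a second path is present. If $\mathcal L=\{0,1,\dots,L\}$, then $\gamma_0=\gamma_L=1$. If $\mathcal L=\{0,2,3\}$, then $\gamma_0$ is the golden ratio and $\gamma_L=1$.

We also determine, up to a constant, the capacity of the superexponential example of [1].

**Theorem 4.** If $\alpha_\ell=\exp(-\ell^\kappa)$ with $\kappa>1$, then
$$C(P)=(1-1/\kappa)\log\log P-\log\log\log P+O(1).$$

Neither side of (1) can be improved in general. A single path attains the upper bound, and the channels of Theorems 3 and 4 attain the lower bound.

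I do not characterize boundedness for all irregular profiles. The following example shows that (a) fails without (R1), so exponential decay alone does not imply bounded capacity.

**Proposition 5.** There is a profile with $e^{-\ell}\le\alpha_\ell\le e^{-\ell/4}$ for all $\ell$ such that $C(P)\ge\frac14\log\log P-O(1)$.

## 3. Tools

For an input sequence $x$, extended by zeros, put
$$S_k=1+\sum_{\ell}\alpha_\ell|x_{k-\ell}|^2,\qquad \psi_k=\log\Big(\pi e+\sum_{\ell\in\mathcal L}e^{h_\ell}|x_{k-\ell}|^2\Big).$$
Conditioning on the past gains and applying the entropy power inequality gives
$$h(Y_k\mid Y_1^{k-1},X=x)\ge\psi_k;$$
see [1, Sec. 5.1 and App. A]. Since $\eta\le\log\pi e$, we have
$$\psi_k\ge\eta+\log S_k,\qquad \psi_k\ge h_\ell+\log|x_{k-\ell}|^2\quad(\ell\in\mathcal L).\tag{2}$$

The first lemma is the duality method of [2] with side information.

**Lemma 6.** Let $Q$ be discrete and conditionally independent of $Y=Y_1^n$ given $X=X_1^n$. For any densities $r_k$ on $\mathbb C$ depending on $Q$,
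$$I(X;Y)\le H(Q)+\sum_k\mathbb E[-\log r_k(Y_k)-\psi_k].\tag{3}$$
For any real functions $\hat v_k$ of $Q$,
$$I(X;Y)\le H(Q)+\sum_k\mathbb E|\log S_k-\hat v_k|+n(\log4\pi-\eta).\tag{4}$$

*Proof.* We have $I(X;Y)\le H(Q)+\sum_kh(Y_k\mid Q)-h(Y\mid X)$, which gives (3).

For (4), take $r_k(y)=\frac1{\pi b}(1+|y|^2/b)^{-2}$ with $b=e^{\hat v_k}$. By Jensen's inequality,
$$\mathbb E[-\log r_k(Y_k)\mid X,Q]\le\log(\pi b)+2\log(1+S_k/b)\le\log(4\pi S_k)+|\log S_k-\hat v_k|.$$
Now use (2). ∎

We bound $H(Q)$ by describing $Q$ step by step. Naming one of $m$ possibilities costs $\log m$, and naming $j$ with a probability mass function $p$ costs $-\log p(j)$. The expected total cost of any description that determines $Q$ is at least $H(Q)$.

The second lemma uses the classical Gumbel-max identity to replace the sum $S_k$ by a maximum. The error does not depend on the number of paths.

**Lemma 7.** Let $G_i$ be IID with $\Pr(G_i\le t)=\exp(-e^{-t})$, independent of everything else. Put
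$$U_i=\log|X_i|^2+G_i,\qquad V_k=\max\Big\{0,\ \max_{1\le i\le k}(U_i-a_{k-i})\Big\}.$$
Then $\mathbb E\big[|V_k-\log S_k|\ \big|\ X\big]\le2.2$.

*Proof.* Given $X$, the inner maximum has distribution function $\exp(-(S_k-1)e^{-t})$. So it has the law of $\log(S_k-1)+G_1$. The expected error is therefore at most $\log2+\mathbb E|G_1|$, and $\mathbb EG_1^2<2$. ∎

The third lemma gives all our lower bounds. A *group* is a set $J$ of $\tau$ consecutive input times such that:

- $X_J$ is independent of all other inputs;
- the vector $\Lambda=(\log|X_j|^2)_{j\in J}$ is uniform on a bounded set of positive volume;
- the phases of $X_J$ are IID uniform and independent of $\Lambda$.

By independence, $I(X;Y)\ge\sum_JI(X_J;Y)$ for disjoint groups.

**Lemma 8.** Let $J$ be a group and $D\in\mathcal L$. Assume that $\tau=1$, or $D=0$, or $D=\max\mathcal L$. Write $Y_{j+D}=X_j(H_j+W_j)$ for $j\in J$, where $H_j=H^{(D)}_{j+D}$. Then
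$$I(X_J;Y_{J+D})\ge h(\Lambda)+\tau\big(\log\pi+\mathbb E\log|H_1^{(D)}|^2\big)-h(H_J+W_J).\tag{5}$$
Consequently:

- (i) If $\mathbb E|W_j|^2\le K_1\alpha_D$ for all $j$, the right side is at least $h(\Lambda)-K_2\tau$, where $K_2$ depends only on $K_1$ and $\eta$.
- (ii) If $D$ is fixed, $\tau\to\infty$ and $\max_j\mathbb E|W_j|^2\to0$, it is at least $h(\Lambda)+\tau(\chi_D-o(1))$.

*Proof.* Condition on all gains, the noise and the other inputs. Then $Y_{J+D}$ is an affine function of $X_J$ whose matrix is triangular with diagonal $H_J$. Hence
$$h(Y_{J+D})\ge h(X_J)+\tau\,\mathbb E\log|H_1^{(D)}|^2 .$$
Changes of variables give
$$h(X_J)=h(\Lambda)+\sum_j\mathbb E\Lambda_j+\tau\log\pi,\qquad h(Y_{J+D}\mid X_J)\le\sum_j\mathbb E\Lambda_j+h(H_J+W_J).$$
This proves (5).

(i) Let $\tilde H=H_1^{(D)}/\sqrt{\alpha_D}$. Comparison with the density $e^{-|y|}/(2\pi|y|)$ gives
$$\eta\le h(\tilde H)\le\log2\pi+1+\tfrac12\mathbb E\log|\tilde H|^2 .$$
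Since $H_j$ and $W_j$ are uncorrelated, $h(H_j+W_j)\le\log(\pi e\alpha_D(1+K_1))$. Substitute both bounds in (5).

(ii) In fixed dimension, differential entropy is upper semicontinuous under $L^2$ convergence, because relative entropy with respect to a Gaussian is weakly lower semicontinuous. Split $J$ into blocks of a fixed length $b$, and use the Gaussian bound on the leftover coordinates. This gives
$$\limsup\frac1\tau h(H_J+W_J)\le\frac1b h(H_1^{(D)},\dots,H_b^{(D)}).$$
Let $b\to\infty$. ∎

## 4. The boundedness criterion

### Proof of Theorem 2

Assume $\omega<\infty$. Take $V_k$ from Lemma 7. Put $\bar V_k=\min(V_k,A_*)$ for $k\ge1$ and $\bar V_k=0$ for $k\le0$. We show that $\bar V$ has small total variation, although individual steps may be large.

*Mark* the time $k\ge1$ if $V_k>0$ and some maximizer $i$ in the definition of $V_k$ has $k-i$ a front. Also mark all times $k\le0$. We claim that
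$$\bar V_k\le\bar V_{k-q}+c\quad\text{if $k$ is unmarked},\tag{6}$$
$$\bar V_{k+qt}\ge\bar V_k-\omega t\quad\text{if $k$ is marked and }t\ge0.\tag{7}$$
Both are trivial when $\bar V_k=0$. Otherwise write $V_k=U_i-a_D$ with $D=k-i$.

- If $D$ is not a front, then $D\ge q$ and $a_{D-q}\le a_D+c$. So $V_{k-q}\ge V_k-c$, which gives (6).
- If $D$ is a front, then $V_{k+qt}\ge V_k-(a_{D+qt}-a_D)$. Together with $0\le\bar V\le A_*$, this gives (7).

Follow $\bar V$ along one residue class modulo $q$ in $(-q,n]$, and cut the path at its marked times. Each piece starts at a marked time. By (6), each of its steps except possibly the last rises by at most $c$. Discard the last step if it is upward. If $t$ steps remain, their upward variation is at most $ct$, and by (7) their net fall is at most $\omega t$. So the downward variation of the piece is at most $(c+\omega)t$.

Each path starts at $0$, so its upward variation equals its downward variation plus its final value. Also $\mathbb EV_k=O(\log n)$ for $k\le n$, by Lemma 7 and the power constraint. Therefore
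$$\sum_{k=1}^n\mathbb E|\bar V_k-\bar V_{k-q}|\le2(c+\omega)n+O(\log n).$$

Let $Q_k=\lfloor\bar V_k\rfloor$ and $m=2(c+\omega)+1$. Describe the increments $Q_k-Q_{k-q}$ with $p(j)\propto e^{-|j|/m}$, whose normalizing sum is at most $1+2m$. This gives
$$H(Q)\le n\big(\log(1+c+\omega)+\log4+1\big)+O(\log n).$$
If $A_*<\infty$, then $\sum_k\mathbb E(\log S_k-A_*)^+\le e^{-A_*}\sum_k\mathbb ES_k\le n$. So in all cases Lemma 7 gives $\sum_k\mathbb E|\log S_k-Q_k|\le4.2\,n$. Apply (4), and note that $\log4+1+4.2+\log4\pi<10$. ∎

### Proof of Theorem 1

*Upper bound.* Apply Theorem 2 with $q=\ell_0$ and $c=\ell_0\log K$. By (R1), every front is smaller than $2\ell_0$. By (R2), $\alpha<\infty$, so $A_*\le A+O(1)$ for $P\ge1$. For a front $D$ and $t\ge1$, the delay $\ell=D+qt$ lies in $[\ell_0,3\ell_0t]$. Hence $\omega\le3\ell_0e^{\Phi}+O(1)$, and $C\le\Phi+O(1)$.

*Lower bound.* Since $C\ge0$, we may assume that $\Phi$ is large. Choose $\ell\ge\ell_0$ with $\min(a_\ell,A)\ge\ell e^\Phi/2$. Put
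$$B=\min\Big\{A,\ -\log\sum_{j\ge\ell}\alpha_j\Big\},\qquad s=B/\ell,\qquad\tau=\lceil\ell\log s\rceil.$$
By (R2), $s\ge\theta e^\Phi/2-\log K\ge\theta e^\Phi/4\ge e$.

As in [1], send independent frames consisting of $\ell$ zeros followed by a group of $\tau$ inputs. The log-powers in the group are independent, and the $j$-th is uniform on $[(j-1)B/\tau,\,jB/\tau]$.

Apply Lemma 8(i) with $D=0$. Earlier inputs in the same group are weaker than the current one, earlier frames contribute power at most $1$, and the current input has power at least $1$. So $\mathbb E|W_j|^2\le\alpha+2$, and
$$C\ge\frac{\tau}{\tau+\ell}\log\frac B\tau-O(1)\ge\log s-\log\log s-O(1)\ge\Phi-\log\Phi-O(1).$$

*Consequences.* The function $\Phi$ is nondecreasing. It is bounded exactly when $\sup_{\ell\ge\ell_0}a_\ell/\ell<\infty$. By (R1), if $\alpha_\ell=0$ for some $\ell\ge\ell_0$, then all later variances vanish. So this condition is equivalent to $\liminf\alpha_\ell^{1/\ell}>0$. This proves (a) and (b).

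For (c), if $\kappa>\kappa^*$, then $a_\ell^+=O(\ell^\kappa)$ for $\ell\ge\ell_0$. The inequality $\min(a_\ell,A)\le(a_\ell^+)^{1/\kappa}A^{1-1/\kappa}$ then gives $\Phi\le(1-1/\kappa)\log A+O(1)$. If $1<\kappa<\kappa^*$, then $a_\ell\ge\ell^\kappa$ for infinitely many $\ell$. At $A=\ell^\kappa$ for such $\ell$, we get $\Phi\ge(1-1/\kappa)\log A$. ∎

### Proof of Proposition 5

Let $\alpha_\ell=e^{-\ell/4}$ for $\ell\in\{4,16,64,\dots\}$, and $\alpha_\ell=e^{-\ell}$ otherwise. For large $P$, let $D$ be the largest power of $4$ with $D\le2A$.

Use frames of length $2D$. The first $D/2$ inputs of each frame are groups of size one, with log-power uniform on $[D/4,D/2]$. The other inputs are zero.

If $j$ is an active time, every other active input contributing to $Y_{j+D}$ has a delay $\ell>D/2$ with $\ell\ne D$. These paths have total variance $O(e^{-D/2})$. Hence $\mathbb E|W_j|^2=O(e^{-D/4})=O(\alpha_D)$. Lemma 8(i) gives $C\ge\frac14\log(D/4)-O(1)$, and $D>A/2$. ∎

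## 5. Finitely many paths: proof of Theorem 3

Put $w_D=\gamma_De^{\chi_D}$ for $D\in\{0,L\}$, and $w=w_0+w_L$. We must show that
$$C=\log\frac{wA}{L\log A}+o(1).$$

### Achievability

Ordered power levels were used in [4] and [1]. Here we use a rising group, read through path $0$, and a falling group, read through path $L$. Each group ranges over all admissible orders.

Let $\tau=\lceil L\log A\rceil=\tau_0+\tau_L$, where $\tau_D/\tau\to w_D/w$. A frame consists of a rising group of size $\tau_0$, a falling group of size $\tau_L$, and $L$ zeros. In each group, $\Lambda$ is uniform on the set of vectors satisfying these conditions:

- the coordinates lie in $[\log A,A]$ and are pairwise at least $\log A$ apart;
- in the rising group, $\Lambda_i<\Lambda_j$ whenever $j-i\in\mathcal L\setminus\{0\}$;
- in the falling group, $\Lambda_i>\Lambda_j$ whenever $j-i\in(L-\mathcal L)\setminus\{0\}$.

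Each admissible order contributes volume $(A-\tau_D\log A)^{\tau_D}/\tau_D!$. By Stirling's formula,
$$h(\Lambda)=\tau_D\Big(\log\frac{e\gamma_DA}{\tau_D}+o(1)\Big).$$

Read the rising group with $D=0$ and the falling group with $D=L$. The outputs read for a group involve no nonzero input outside that group. In each such output, the desired input has power at least $A$, and at least $A$ times the power of every interfering input. So $\mathbb E|W_j|^2\le(\alpha+1)/A$. Lemma 8(ii) gives
$$C\ge\frac{\tau}{\tau+L}\Big(\log\frac{ewA}{\tau}-o(1)\Big)=\log\frac{wA}{L\log A}-o(1).$$

### A rigidity lemma

Given a total order $\prec$ on $\mathbb Z$, let $d(k)$ be the $\prec$-largest element of $k-\mathcal L$. Call $k-d(k)$ the *delay* at $k$. Call $i$ a *defect* if $|d^{-1}(i)|\ne1$. If $E\subseteq\mathbb Z$ is upward closed for $\prec$, then
$$d^{-1}(E)=E+\mathcal L\supseteq E.\tag{8}$$

**Lemma 9.** Suppose $\gcd\mathcal L=1$. There is $R_0=R_0(\mathcal L)$ such that the following holds for every total order. If no defect lies within distance $R_0$ of $k$, then the delays at $k$ and $k+1$ are equal and belong to $\{0,L\}$.

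*Proof.* Each delay, and whether a given point is a defect, depends on finitely many comparisons. By translation and compactness, it suffices to prove that if $d$ is a bijection, then the delay is identically $0$ or identically $L$.

Let $\varphi(t)=|\{k:d(k)\le t<k\}|$. Then $\varphi(t)-\varphi(t-1)=|d^{-1}(t)|-1=0$, so $\varphi$ is a constant in $[0,L]$. If $\varphi=0$, all delays are $0$. If $\varphi=L$, then $d(t+L)\le t$ for all $t$, so all delays are $L$.

Take an upward closed set $E\ne\emptyset,\mathbb Z$. For a long interval $I=(t,t']$, the set $d(I)$ is obtained from $I$ by adding $\varphi$ points of $(t-L,t]$ and removing $\varphi$ points of $(t'-L,t']$. By (8),
$$\big|I\cap((E+\mathcal L)\setminus E)\big|=|d(I)\cap E|-|I\cap E|\le L.\tag{9}$$
So $(E+\mathcal L)\setminus E$ is finite. For each positive $\ell\in\mathcal L$, the indicator $1_E$ therefore changes only finitely often along each residue class modulo $\ell$. Since $\gcd\mathcal L=1$, it has limits $\epsilon_-$ and $\epsilon_+$ at $-\infty$ and $+\infty$. Letting $I$ increase to $\mathbb Z$ in (9) gives
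$$|(E+\mathcal L)\setminus E|=\varphi\,(\epsilon_--\epsilon_+).$$

- If $\epsilon_-=\epsilon_+$, then $E+L\subseteq E$. So $1_E$ is monotone on each residue class modulo $L$, with equal limits. It is then constant, a contradiction.
- If $\epsilon_-<\epsilon_+$, then $\varphi=0$.
- If $\epsilon_->\epsilon_+$, each residue class modulo $L$ meets $(E+L)\setminus E$, so $\varphi=L$. ∎

### Converse

Fix $\varepsilon\in(0,\frac12)$. We choose a large constant $M$, then take $P$ large, then let $n\to\infty$. Constants in $O(\varepsilon)$ are absolute. Other implied constants may depend on the channel, $\varepsilon$ and $M$, but not on $P$, $n$ or the input.

Put $N=\lceil A/M\rceil$, set $x_i=0$ outside $[1,n]$, and define
$$u_i=\min\Big\{N,\ \Big\lfloor\frac{\log(1+|x_i|^2)}M\Big\rfloor\Big\}.$$
Order $\mathbb Z$ by the lexicographic order of the pairs $(u_i,i)$, and define $d$ as above. Let $v_k=u_{d(k)}$ and $Q=(v_1,\dots,v_n)$. Call $k$ *clear* if $v_k\ge u_j+2$ for every $j\in k-\mathcal L$ other than $d(k)$.

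**Step 1: the information that remains given $Q$.** We show that, for large $M$,
$$I(X;Y)\le H(Q)+\mathbb E\sum_{k=1}^nc_k+\varepsilon n.\tag{10}$$
Here $c_k=\log M+\chi_D+\varepsilon$ if $k$ is clear with delay $D$, and $c_k=O(1)$ otherwise.

Let $\delta=M^{-1/2}$. In (3), use the density
$$r_k(y)=\frac{\exp\big(-\delta\operatorname{dist}(\log|y|^2,\,I_k)\big)}{\pi|y|^2\,(M+2\sqrt M)},\qquad I_k=[Mv_k,\,Mv_k+M].$$
For any $b>0$, put $\xi=|Y_k|^2/b$. Since $\log\xi+\delta|\log\xi|\le(1-\delta)\log\xi+2\delta\xi$,
$$-\log r_k(Y_k)\le\log\big(\pi b(M+2\sqrt M)\big)+\delta\operatorname{dist}(\log b,I_k)+(1-\delta)\log\xi+2\delta\xi.\tag{11}$$

Condition on $X=x$. Take $b=|x_{d(k)}|^2$ if $k$ is clear, and $b=S_k$ otherwise. In both cases
$$\operatorname{dist}(\log b,I_k)\le K_0+\sum_{\ell\in\mathcal L}t_{k-\ell},\qquad t_i=\big(\log(1+|x_i|^2)-A\big)^+,$$
where $K_0$ depends only on the profile. Since $t_i\le(1+|x_i|^2)/P$, the distance terms in (11) contribute at most $\delta(K_0+2L+2)n\le\varepsilon n$ in expectation.

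If $k$ is not clear, then $\mathbb E\xi=1$ and $\mathbb E\log\xi\le0$. The first inequality of (2) then gives $c_k=O(1)$.

If $k$ is clear with delay $D$, then $\xi=|H_k^{(D)}+W|^2$. Here $W$ has mean zero, is independent of $H_k^{(D)}$, and has variance at most $\nu=2(\alpha+1)e^{-M}$. Thus $\mathbb E\xi\le\alpha_D+\nu$, and by Jensen's inequality
$$\mathbb E\log\xi\le\mathbb E\log\big(|H_k^{(D)}|^2+\nu\big)\longrightarrow\mathbb E\log|H_1^{(D)}|^2\qquad(M\to\infty).$$
The second inequality of (2) gives the stated value of $c_k$. This proves (10).

The remaining steps are deterministic, and we may assume $\gcd\mathcal L=1$ in them. If the gcd is $q>1$, apply them separately to each residue class of times modulo $q$, with $\mathcal L/q$ in place of $\mathcal L$. The admissible orders for $\mathcal L$ are arbitrary interleavings of $q$ admissible orders for $\mathcal L/q$. So this replacement divides each of $\gamma_0$, $\gamma_L$ and $L$ by $q$, and leaves $w/L$ unchanged.

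**Step 2: variation forces repeats.** The map $d$ sends $[1,n+L]$ into itself and fixes every other integer. Let $\Delta$ be the number of integers outside its image. Then
$$\sum_i(|d^{-1}(i)|-1)^+=\Delta,$$
so there are at most $2\Delta$ defects. Call $k\in[1,n]$ a *repeat* if $d(k)=d(k')$ for some $1\le k'<k$. There are at least $\Delta-L$ repeats.

For $y\in\{1,\dots,N\}$, the set $E=\{i:u_i\ge y\}$ is finite and upward closed. By (8), $|E+\mathcal L|\le|E|+\Delta$. Hence $|E\setminus(E+L)|=|(E+L)\setminus E|\le\Delta$. Summing over $y$ gives
$$\sum_i(u_i-u_{i-L})^+=\sum_i(u_{i-L}-u_i)^+\le N\Delta.\tag{12}$$

**Step 3: stretches.** Choose $F\ge1$ such that every integer at least $F$ is a sum of elements of $\mathcal L$, and also a sum of elements of $L-\mathcal L$. Put $R=R_0+F+2L$. Call $k\in[1,n]$ *interior* if no defect lies within distance $R$ of it. A *stretch* is a maximal interval of interior times.

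Distinct stretches are separated by a defect. So there are at most $2\Delta+1$ stretches. There are $O(\Delta)$ non-interior times, and they include all repeats.

Let $[p,p']$ be a stretch. By Lemma 9, the delay is a constant $D\in\{0,L\}$ on $[p-F-2L,\,p'+F+2L]$. Call $D$ the *type* of the stretch. For $k,k'$ in this enlarged interval with $k'-k\ge F$, chaining the comparisons that define $d$ gives $v_k\le v_{k'}$ if $D=0$, and $v_k\ge v_{k'}$ if $D=L$.

Define the *range* of the stretch as $\max v_k-\min v_k$ over $k\in[p,p']$. The sum
$$\sum_{k=p-F+1}^{p'+F+L-1}(u_{k-D}-u_{k-D-L})=\sum_{k=p'+F}^{p'+F+L-1}v_k-\sum_{k=p-F-L+1}^{p-F}v_k$$
is at least $L$ times the range if $D=0$, and at most $-L$ times the range if $D=L$. The summation intervals of distinct stretches are disjoint. By (12), for each $D\in\{0,L\}$,
$$\sum_{\text{stretches of type }D}\text{range}\ \le\ N\Delta/L.\tag{13}$$

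**Step 4: describing $Q$.** Put
$$z=\frac{(1-\varepsilon)L\log N}{wN}.$$
We give the following data.

1. The set of non-interior times, the delay at each of them, and the type of each stretch. Assign probability $e^{-\varepsilon}$ to "interior" at each time. The total cost is then at most $\varepsilon n+O(\Delta+1)$. These data determine $d$ on $[1,n]$.
2. The value $v_k$ at each non-interior time that is not a repeat, at cost $\log(N+1)$ each.
3. For each stretch of type $D$, the $\prec$-order of its inputs $d(k)$. Since $e_m\le\gamma^m$, this costs at most $\log\gamma_D$ per time.
4. For each stretch of type $D$, its smallest value, at cost $\log(N+1)$, followed by the gaps $j\ge0$ between successive values in $\prec$-order. For the gaps we use
$$p_D(j)=(1-\varepsilon)(1-e^{-zw_D})e^{-zw_Dj}+\tfrac\varepsilon2\,1\{j\le1\}.$$

The value at a repeat equals an earlier value, so these data determine $Q$.

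Assign each gap to the time whose input is the $\prec$-larger of the two. Define the *charge* of time $k$ as $c_k$ plus its share of items 2–4, minus $zw_Dj$ if a gap $j$ is assigned to it. By (13), the subtracted terms total at most
$$zwN\Delta/L=(1-\varepsilon)\Delta\log N.$$

Let $\Gamma=\log(M/z)=\log N-\log\log N+O(1)$. For large $P$, the charges are bounded as follows.

- Suppose $k$ has a gap $j\ge2$ and lies at distance at least $L$ from both ends of its stretch. Then all of $k-\mathcal L$ are inputs of the stretch, so $k$ is clear. Its charge is at most
$$\log\gamma_D+\log\frac1{zw_D}+\log M+\chi_D+O(\varepsilon)=\Gamma+O(\varepsilon).$$
- If $k$ has a gap $j\le1$, its charge is $O(1)$, hence at most $\Gamma$.
- A repeat has charge $O(1)\le\Gamma-\log N+O(\log\log N)$.
- There are $O(\Delta+1)$ other times. Each has charge at most $\log N+O(1)\le\Gamma+O(\log\log N)$.

The cost of the description plus $\sum_kc_k$ is therefore at most
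$$n(\Gamma+O(\varepsilon))+(1-\varepsilon)\Delta\log N-(\Delta-L)\log N+O\big((\Delta+1)\log\log N\big).$$
For large $P$, the coefficient of $\Delta$ is negative. The total is then at most $n(\Gamma+O(\varepsilon))+O(\log N)$ for every input sequence. By (10),
$$C\le\log\frac{wMN}{L\log N}+O(\varepsilon)=\log\frac{wA}{L\log A}+O(\varepsilon)+o(1).$$
Since $\varepsilon$ is arbitrary, Theorem 3 follows. ∎

## 6. Proof of Theorem 4

Here $a_\ell=\ell^\kappa$ and $\Phi=(1-1/\kappa)\log A+O(1)$, so the lower bound follows from (1). We prove the upper bound for large $P$.

**Clipping.** With $U_i$ and $V_k$ as in Lemma 7, put
$$U_i'=\min(2A,U_i^+),\qquad V_k'=\max_{1\le i\le k}(U_i'-a_{k-i})\in[0,2A].$$
Since $a_\ell\ge a_0=0$,
$$0\le V_k-V_k'\le\sum_{i\le k}1\{U_i>2A\}(U_i-a_{k-i})^+\le4\sum_{i\le k}\alpha_{k-i}^{1/4}e^{(U_i-A)/2}.$$
We have $\mathbb Ee^{U_i/2}=\sqrt\pi\,\mathbb E|X_i|$ and $\sum_i\mathbb E|X_i|\le ne^{A/2}$. Hence $\sum_k\mathbb E(V_k-V_k')=O(n)$. With $Q_k=\lfloor V_k'\rfloor$, inequality (4) and Lemma 7 give
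$$I(X;Y)\le H(Q)+O(n).$$

**Constraints on the steps.** Let $d(k)$ be the largest maximizer in $V_k'$, and let $D_k=k-d(k)$. Then $D_k\le g:=\lfloor(2A)^{1/\kappa}\rfloor$. Put $b_0=0$ and $b_\ell=a_\ell-a_{\ell-1}$ for $\ell\ge1$. This sequence is strictly increasing. Define
$$s=b_{g+1},\qquad\beta=\max_{0\le\ell\le g}(b_{\ell+1}-b_\ell),\qquad\delta=\min(1/\kappa,\,1-1/\kappa).$$
Then $s=\Theta(A^{1-1/\kappa})$ and $\beta+3=O(sA^{-\delta})$.

For $k\ge2$, test the maximizer at each of the times $k-1$ and $k$ in the maximum at the other time. This gives
$$V'_{k-1}-V'_k\le b_{D_{k-1}+1}\le s,\qquad\text{and}\qquad V'_{k-1}-V'_k\ge b_{D_k}\ \text{ if }D_k\ge1.$$
It follows that $D_k\le D_{k-1}+1$. So $j_k:=d(k)-d(k-1)\ge0$ and $\sum_kj_k\le n$.

Call $k$ *falling* if $V_k'\le V_{k-1}'$. At a falling time, the drop lies in $[b_{D_k},b_{D_{k-1}+1}]$, an interval of length at most $\beta j_k$. Let $m$ be the number of falling times.

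**Describing $Q$.** First give $Q_1$, the nondecreasing map $d$, and the set of falling times. This costs $O(n+\log A)$.

At a falling time, given these data and $Q_{k-1}$, there are at most $\beta j_k+3\le(\beta+3)e^{j_k}$ possible values of $Q_k$. The falling times therefore cost at most $m(\log s-\delta\log A)+O(n)$ in total.

At the other times, the increments of $Q$ are nonnegative and sum to at most $sm+2A+n$. Describe them with $p(j)\propto e^{-j/\mu}$ on $j\ge0$, where $\mu=2s/(\delta\log A)\ge1$. An increment $j$ costs at most $\log(1+\mu)+j/\mu$.

Writing $T=s/\mu=\frac\delta2\log A$, the total cost is at most
$$n\log\mu+m(\log T-T)+O(n+A)\le n\log\mu+O(n+A).$$
Divide by $n$ and let $n\to\infty$. This gives
$$C\le\log\mu+O(1)=(1-1/\kappa)\log A-\log\log A+O(1).\qquad∎$$
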